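\documentclass[11pt,reqno]{amsart}

\usepackage[margin=1.125in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\sff}{{\rm I\!I}}
\newcommand{\Zbar}{\overline{Z}}
\newcommand{\Wbar}{\overline{W}}
\newcommand{\ahlfors}{\mathcal{A}}
\newcommand{\schw}{\mathcal{S}}
\newcommand{\wnabla}{\widetilde{\nabla}}
\newcommand{\grad}{\operatorname{grad}^{1,0}}
\DeclareMathOperator{\trace}{trace}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\re}{Re}

\title[The chain rule for the CR Ahlfors derivative]{A Schwarzian for vector fields and the chain rule for the CR Ahlfors derivative}
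\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{32V05, 32H35}

\begin{document}

\begin{abstract}
We give a short proof of the chain rule of Lamel and Son for the Ahlfors derivative of CR immersions. To each nowhere vanishing $(1,0)$-vector field on a pseudohermitian manifold we attach an explicit real function, and we show that the Ahlfors derivative is the change of this function under the immersion. The chain rule is then a telescoping sum. We also give an elementary proof, the same in all dimensions, of their theorem that a CR immersion into a sphere with zero Ahlfors derivative is equivalent to a linear map.
\end{abstract}

\maketitle

\section{Introduction}

The aim of this note is to simplify the proof of the chain rule for the CR Ahlfors derivative. This tensor was introduced by Lamel and Son \cite{LS} as a CR version of Stowe's derivative for conformal immersions \cite{Stowe}, which has its origins in work of Ahlfors \cite{Ahlfors} and Osgood--Stowe \cite{OS}. It extends Son's CR Schwarzian \cite{Son18} to positive codimension, and the chain rule is what makes it an invariant of spherically equivalent maps.

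We begin with the definition. All objects are smooth, and all pseudohermitian manifolds are strictly pseudoconvex. On $(M^{2n+1},\theta)$ we regard the Levi form $L_\theta=\langle\cdot,\cdot\rangle_\theta$ as a symmetric complex bilinear form on the horizontal bundle $T^{1,0}M\oplus T^{0,1}M$. Both summands are isotropic, and $\langle Z,\Wbar\rangle_\theta=-i\,d\theta(Z,\Wbar)$ for $Z,W\in T^{1,0}M$. We write $|V|^2_\theta=\langle V,\overline V\rangle_\theta$, $\nabla$ for the Tanaka--Webster connection, and $J_\theta$ for the Webster scalar curvature divided by $n(n+1)$. For a real function $u$, define the $(1,0)$-field $\grad u$ by $\langle\grad u,\Wbar\rangle_\theta=\Wbar u$, put $|\bar\partial_bu|^2=|\grad u|^2_\theta$, and let
\begin{equation}\label{e:hess}
\mathcal H_\theta(u)=\Sym\nabla\nabla u-\partial_bu\otimes\partial_bu-\bar\partial_bu\otimes\bar\partial_bu+\tfrac12|\bar\partial_bu|^2L_\theta .
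\end{equation}

A CR immersion $F\colon(M,\theta)\to(N,\eta)$ satisfies $F^*\eta=e^u\theta$ for some real function $u$. Locally we identify $M$ with its image. Let $\wnabla$ and $\widehat\nabla$ be the Tanaka--Webster connections of $\eta$ and of $\hat\theta=e^u\theta$. The second fundamental form and the $(1,0)$-mean curvature vector are
\[
\sff(X,Y)=\wnabla_XY-\widehat\nabla_XY,\qquad H=\frac1n\sum_{\alpha=1}^n\sff(\Zbar_\alpha,Z_\alpha),
\]
where $\{Z_\alpha\}$ is a $\hat\theta$-orthonormal frame of $T^{1,0}M$ (the normalization is that of \cite[Definition~2.2]{LS}). With $\mu=\re H$, set
\begin{equation}\label{e:nu}
\nu(X,Y)=2\langle\Sym\sff(X,Y),\mu\rangle_\eta-\langle X,Y\rangle_\eta\,|\mu|^2_\eta .
\end{equation}

\begin{definition}[\cite{LS}]\label{d:ahlfors}
The \emph{CR Ahlfors derivative} of $F$ is the real symmetric form on the horizontal bundle of $M$ given by
\[
\ahlfors(F)=\mathcal H_\theta(u)+\nu+\tfrac12F^*(J_\eta L_\eta)-\tfrac12J_\theta L_\theta .
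\]
\end{definition}

The main theorem of \cite{LS} reads as follows.

\begin{theorem}[Lamel--Son]\label{t:chain}
Any two CR immersions $F\colon(M,\theta)\to(N,\eta)$ and $G\colon(N,\eta)\to(P,\zeta)$ satisfy
\[
\ahlfors(G\circ F)=\ahlfors(F)+F^*\ahlfors(G).
\]
\end{theorem}

The original proof follows Stowe's scheme. It establishes a cocycle identity for $\mathcal H$ (quoted in part from \cite{Son18}), a formula for restricting $\mathcal H$ to a submanifold, a law for $\nu$ under a change of contact form, and the additivity of $\nu$ in towers of submanifolds. These four results are then combined case by case, according to the dimensions.

Our proof uses none of the four and has no cases. For a nowhere vanishing $(1,0)$-field $Z$ on $(M,\theta)$, put $X=Z+\Zbar$ and $\kappa_\theta=|Z|_\theta^{-2}\,\nabla_{\Zbar}Z$, and define the \emph{Schwarzian of $Z$} to be the real function
\begin{equation}\label{e:S}
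\schw_\theta(Z)=X^2\log|Z|^2_\theta
+2\re\Bigl(\langle\nabla_ZZ,\bar\kappa_\theta\rangle_\theta+\langle Z,\bar\kappa_\theta\rangle_\theta^2\Bigr)
+|Z|_\theta^2\bigl(|\kappa_\theta|_\theta^2+J_\theta\bigr).
\end{equation}
A direct expansion gives
\[
\ahlfors(F)(X,X)=\schw_\eta(F_*Z)\circ F-\schw_\theta(Z),
\]
and the chain rule follows by adding two such identities.

The model for this argument is the classical formula $(Sf\circ\gamma)\,\gamma'^2=S(f\circ\gamma)-S\gamma$, together with Ahlfors' Schwarzian for curves \cite{Ahlfors}; see \cite{CDO} for its use on surfaces. There are also partial precedents in the CR setting. In \cite[Proposition~4.1]{LS} the $(2,0)$-part of $\ahlfors(F)$ is written as a difference of torsions. For holomorphic maps between real hypersurfaces with defining functions $\rho$ and $\widetilde\rho$, the mixed part is expressed in \cite[Section~6]{LS} through $\partial\bar\partial\log\bigl((\widetilde\rho\circ F)/\rho\bigr)$. This expression is visibly additive under composition, and Reiter and Son \cite{RS} adopt it as a definition. Formula \eqref{e:S}, which we have not found in the literature, treats the whole tensor at once on abstract CR manifolds.

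We also reprove the second theorem of \cite{LS}. The unit sphere in $\C^{d+1}$ carries the contact form $\Theta=i\bar\partial\|z\|^2$.

\begin{theorem}[Lamel--Son]\label{t:linear}
Let $M^{2n+1}$ be connected and let $F\colon(M,\theta)\to(\Sph^{2d+1},\Theta)$ be a CR immersion such that $\ahlfors(F)$, or just its trace, vanishes. Then $\phi\circ F=(f,0)$ for a CR automorphism $\phi$ of $\Sph^{2d+1}$ and a local CR diffeomorphism $f\colon M\to\Sph^{2n+1}$. Thus $M$ is CR spherical and $F$ is spherically equivalent to the linear map.
\end{theorem}

The proof in \cite{LS} relies on theorems of Ebenfelt--Huang--Zaitsev \cite{EHZ} and Ji--Yuan \cite{JY} for $n\geq2$, and of Son \cite{Son21} for $n=1$. We replace them with one commutator identity.

In Section~\ref{s:sff} we compare the connections of the source and the target. Section~\ref{s:chain} completes the proof of Theorem~\ref{t:chain}. Theorem~\ref{t:linear} is proved in Section~\ref{s:linear}, and Section~\ref{s:example} contains an example.

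\section{The second fundamental form of a CR immersion}\label{s:sff}

For the chain rule we need only some of the defining properties of the Tanaka--Webster connection \cite{Tanaka,Webster}: it is real, it preserves $T^{1,0}M$ and the Levi form, and
\begin{equation}\label{e:torsion}
\nabla_Z\Wbar-\nabla_{\Wbar}Z-[Z,\Wbar]=i\langle Z,\Wbar\rangle_\theta\,T
\end{equation}
for $(1,0)$-fields $Z,W$, where $T$ is the Reeb field.

Let $M\subset N$ with $\eta|_M=e^u\theta$, so that $\langle\cdot,\cdot\rangle_\eta=e^u\langle\cdot,\cdot\rangle_\theta$ on horizontal vectors of $M$. Tangential and normal parts refer to the orthogonal splitting of $T^{1,0}N$ along $T^{1,0}M$. The following formulas are known; they combine Lee's transformation law \cite{Lee} with \cite[Proposition~2.3]{LS}. The torsion argument used for the latter in fact yields both at once, as we now show.

\begin{proposition}\label{p:gauss}
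For every $(1,0)$-field $Z$ on $M$, the vectors $H$ and $\sff(Z,Z)$ are normal, and
\begin{align}
\wnabla_{\Zbar}Z&=\nabla_{\Zbar}Z-|Z|^2_\theta\grad u+|Z|^2_\eta\,H,\label{e:g1}\\
\wnabla_ZZ&=\nabla_ZZ+2(Zu)Z+\sff(Z,Z).\label{e:g2}
\end{align}
Moreover,
\begin{equation}\label{e:nucomp}
\nu(Z,Z)=\langle\sff(Z,Z),\overline H\rangle_\eta,\qquad \nu(Z,\Zbar)=\tfrac12|Z|^2_\eta\,|H|^2_\eta .
\end{equation}
\end{proposition}

\begin{proof}
Put $\sigma(X,Y)=\wnabla_XY-\nabla_XY$, and let $\widetilde T$ be the Reeb field of $\eta$. As $\eta(T)=e^u$, we can write $T=e^u\widetilde T-i\xi+i\bar\xi$ with $\xi\in T^{1,0}N$. Subtracting \eqref{e:torsion} for $M$ from \eqref{e:torsion} for $N$ gives
$\sigma(Z,\Wbar)-\sigma(\Wbar,Z)=\langle Z,\Wbar\rangle_\theta(\bar\xi-\xi)$.
Both connections preserve types, so
\[
\sigma(\Wbar,Z)=\langle Z,\Wbar\rangle_\theta\,\xi,\qquad \sigma(Z,\Wbar)=\langle Z,\Wbar\rangle_\theta\,\bar\xi .
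\]
The tangential part of $\xi$ is $-\grad u$, because for $W\in T^{1,0}M$
\[
\langle\xi,\Wbar\rangle_\eta=d\eta(T,\Wbar)=d(e^u\theta)(T,\Wbar)=-e^u\,\Wbar u .
\]
Differentiating $\langle Z,\Wbar\rangle_\eta=e^u\langle Z,\Wbar\rangle_\theta$ along $Z$ now gives
\[
\langle\sigma(Z,Z),\Wbar\rangle_\eta=(Zu)\langle Z,\Wbar\rangle_\eta-\langle Z,\sigma(Z,\Wbar)\rangle_\eta=2(Zu)\langle Z,\Wbar\rangle_\eta .
\]
Hence the tangential part of $\sigma(Z,Z)$ is $2(Zu)Z$.

Apply these conclusions with $\hat\theta$ in place of $\theta$, in which case $u=0$ and $\sigma=\sff$. They say that $\sff(\Zbar,Z)=|Z|^2_\eta H$ and that $H$ and $\sff(Z,Z)$ are normal. For the original $\theta$, the difference $\sigma-\sff=\widehat\nabla-\nabla$ is tangential. So the normal parts of $\sigma(\Zbar,Z)$ and $\sigma(Z,Z)$ are $|Z|^2_\eta H$ and $\sff(Z,Z)$, which proves \eqref{e:g1} and \eqref{e:g2}. Finally, \eqref{e:nucomp} is \eqref{e:nu} with $\Sym\sff(Z,\Zbar)=|Z|_\eta^2\,\mu$ and $|\mu|_\eta^2=\frac12|H|_\eta^2$ inserted.
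\end{proof}

\section{The Schwarzian of a vector field: Proof of Theorem~\ref{t:chain}}\label{s:chain}

\begin{proposition}\label{p:main}
Let $F\colon(M,\theta)\to(N,\eta)$ be a CR immersion. Let $Z$ and $Z'$ be nowhere vanishing $(1,0)$-fields on $M$ and $N$ with $F_*Z=Z'\circ F$, and put $X=Z+\Zbar$. Then
\[
\ahlfors(F)(X,X)=\schw_\eta(Z')\circ F-\schw_\theta(Z).
\]
\end{proposition}

\begin{proof}
Locally $M\subset N$, and we write $Z$ for $Z'$ as well. Every derivative in $\schw_\eta(Z)$ is then taken in a direction tangent to $M$. By \eqref{e:g1},
\[
\kappa_\eta=e^{-u}(\kappa_\theta-\grad u)+H .
\]
Since $H$ is normal, $\langle W,\bar\kappa_\eta\rangle_\eta=\langle W,\bar\kappa_\theta\rangle_\theta-Wu$ for all $W\in T^{1,0}M$. Put $b=\langle Z,\bar\kappa_\theta\rangle_\theta$. By \eqref{e:g2} and \eqref{e:nucomp}, the terms of \eqref{e:S} change as follows:
\begin{align*}
X^2\log|Z|^2_\eta-X^2\log|Z|^2_\theta&=X^2u,\\
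\langle\wnabla_ZZ,\bar\kappa_\eta\rangle_\eta-\langle\nabla_ZZ,\bar\kappa_\theta\rangle_\theta&=-(\nabla_ZZ)u+2b\,Zu-2(Zu)^2+\nu(Z,Z),\\
\langle Z,\bar\kappa_\eta\rangle_\eta^2-\langle Z,\bar\kappa_\theta\rangle_\theta^2&=-2b\,Zu+(Zu)^2,\\
|Z|^2_\eta|\kappa_\eta|^2_\eta-|Z|^2_\theta|\kappa_\theta|^2_\theta&=-2\re\bigl((\nabla_{\Zbar}Z)u\bigr)+|\bar\partial_bu|^2|Z|^2_\theta+2\nu(Z,\Zbar).
\end{align*}
Add the first and last lines to twice the real part of the middle two. The terms containing $b$ cancel, and $2\re(\nabla_ZZ+\nabla_{\Zbar}Z)=\nabla_XX$. Therefore
\begin{align*}
\schw_\eta(Z)-\schw_\theta(Z)
&=X^2u-(\nabla_XX)u-(Zu)^2-(\Zbar u)^2+|\bar\partial_bu|^2|Z|^2_\theta\\
&\quad+\nu(X,X)+J_\eta|Z|^2_\eta-J_\theta|Z|^2_\theta .
\end{align*}
Since $\langle X,X\rangle=2|Z|^2$, the first line on the right is $\mathcal H_\theta(u)(X,X)$, and the whole right side is $\ahlfors(F)(X,X)$.
\end{proof}

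\begin{proof}[Proof of Theorem~\ref{t:chain}]
Locally $M\subset N\subset P$. Extend a given nonzero vector of $T^{1,0}_pM$ to a $(1,0)$-field $Z$ near $p$, first on $M$, then on $N$, then on $P$. With $X=Z+\Zbar$, Proposition~\ref{p:main} gives, at $p$,
\begin{align*}
\ahlfors(G\circ F)(X,X)&=\schw_\zeta(Z)-\schw_\theta(Z)\\
&=\bigl(\schw_\eta(Z)-\schw_\theta(Z)\bigr)+\bigl(\schw_\zeta(Z)-\schw_\eta(Z)\bigr)\\
&=\ahlfors(F)(X,X)+\ahlfors(G)(X,X).
\end{align*}
Here $X_p$ is an arbitrary nonzero real horizontal vector and the three tensors are symmetric, so the theorem follows by polarization.
\end{proof}

\begin{remark}
Only the nondegeneracy of the Levi forms was used. If $H$ is defined as a metric trace and $\log|Z|^2$ is read as $\log|\langle Z,\Zbar\rangle|$, the proof applies to all non-null $Z$, and these are dense. Hence Theorem~\ref{t:chain} also holds in arbitrary signature, for CR immersions that pull back the contact form to a positive multiple of the contact form.
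\end{remark}

\section{Maps into spheres with zero Ahlfors derivative: Proof of Theorem~\ref{t:linear}}\label{s:linear}

For a horizontal form $B$, let $\trace_\theta B=\sum_\alpha B(Z_\alpha,\Zbar_\alpha)$ in a $\theta$-orthonormal frame. Let $R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$ and $K_\theta(Z)=\langle R(Z,\Zbar)Z,\Zbar\rangle_\theta$. In this section we use three further standard facts.
\begin{enumerate}
\item[(a)] The Reeb field is parallel, and for $Z$ of type $(1,0)$ and any $Y$, the torsion $\mathbb T(Y,Z)$ has no $(1,0)$-component \cite{Tanaka,Webster}.
\item[(b)] The tensor $\langle R(Z_\alpha,\Zbar_\beta)Z_\gamma,\Zbar_\delta\rangle_\theta$ is symmetric in $\alpha$ and $\gamma$, so the mean of $K_\theta$ over unit $(1,0)$-vectors is $2J_\theta$. On the standard sphere $K_\Theta(Z)=2|Z|^4$ and $J_\Theta=1$ \cite{Webster}.
\item[(c)] If $\hat\theta=e^u\theta$, then $e^uJ_{\hat\theta}=J_\theta-\frac2n\trace_\theta(\Sym\nabla\nabla u)-|\bar\partial_bu|^2$ \cite{Lee}.
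\end{enumerate}

The first step is the same as in \cite[Section~4]{LS}. We derive the one case of the Gauss equation that it requires.

\begin{proposition}\label{p:umbilic}
If $F\colon(M,\theta)\to(\Sph^{2d+1},\Theta)$ is a CR immersion with $\trace_\theta\ahlfors(F)=0$, then $\sff(Z,Z)=0$ for all $Z\in T^{1,0}M$.
\end{proposition}

\begin{proof}
By (c), the identity map $(M,\theta)\to(M,F^*\Theta)$ has tracefree Ahlfors derivative. By the chain rule we may therefore assume $\theta=F^*\Theta$. Then \eqref{e:nucomp} gives
\begin{equation}\label{e:trace}
\trace_\theta\ahlfors(F)=\tfrac n2\bigl(|H|^2+1-J_\theta\bigr).
\end{equation}

Let $Z$ be a $(1,0)$-field and $V=[Z,\Zbar]$. By \eqref{e:torsion}, $V^{1,0}=-\nabla_{\Zbar}Z$. So (a) gives $\nabla_VZ=[V,Z]^{1,0}-\nabla_Z\nabla_{\Zbar}Z$, that is,
\[
R(Z,\Zbar)Z=2\nabla_Z\nabla_{\Zbar}Z-\nabla_{\Zbar}\nabla_ZZ-[V,Z]^{1,0}.
\]
Pairing with $\Zbar$, we find
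\[
K_\theta(Z)=|\nabla_ZZ|^2-2|\nabla_{\Zbar}Z|^2+2Z\langle\nabla_{\Zbar}Z,\Zbar\rangle-\Zbar\langle\nabla_ZZ,\Zbar\rangle+i\,d\theta([V,Z],\Zbar).
\]
The same formula holds on the sphere for an extension of $Z$. By Proposition~\ref{p:gauss} with $u=0$, the last three terms of the two formulas agree along $M$, and the first two give
\[
K_\Theta(Z)-K_\theta(Z)=|\sff(Z,Z)|^2-2|Z|^4|H|^2 .
\]
Average over unit vectors and use (b). The mean of $|\sff(Z,Z)|^2$ equals $2(|H|^2+1-J_\theta)$, which is zero by \eqref{e:trace}.
\end{proof}

For the second step we show that a subbundle of a trivial bundle is constant. This is a classical device, used for CR immersions in \cite{EHZ} with Chern--Moser frames. Here the derivatives of $F$ itself suffice.

\begin{proposition}\label{p:affine}
Let $M^{2n+1}$ be connected and let $F\colon M\to\Sph^{2d+1}$ be a CR immersion with $\sff(Z,Z)=0$ for all $Z\in T^{1,0}M$. Then $F(M)$ lies in a complex affine subspace of dimension $n+1$ that meets the open unit ball.
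\end{proposition}

\begin{proof}
Let $z$ be the position vector of $\C^{d+1}$, and write $v\cdot w=\sum v_jw_j$. We first check that
\begin{equation}\label{e:flat}
(\wnabla_ZZ)z=ZZz
\end{equation}
for $(1,0)$-fields $Z$ on the sphere. As $Z\bar z=0$ and $Zz\cdot\bar z=0$, both sides are orthogonal to $z$. The vectors $Wz$, with $W$ of type $(1,0)$, fill $z^\perp$. By \eqref{e:torsion} and $d\Theta=i\sum dz_j\wedge d\bar z_j$,
\begin{align*}
(\wnabla_ZZ)z\cdot\Wbar\bar z
&=\langle\wnabla_ZZ,\Wbar\rangle
=Z\langle Z,\Wbar\rangle+i\,d\Theta(Z,[Z,\Wbar])\\
&=Z(Zz\cdot\Wbar\bar z)-Zz\cdot Z\Wbar\bar z=ZZz\cdot\Wbar\bar z .
\end{align*}
This proves \eqref{e:flat}.

Now take $\theta=F^*\Theta$, view $F$ as a $\C^{d+1}$-valued function, and let $E_p=\{YF:Y\in\C T_pM\}$. We have $\Zbar F=0$, the map $Z\mapsto ZF$ embeds $T^{1,0}M$ in $F^\perp$, and $TF\cdot\overline F=i$. So $E$ is a subbundle of $M\times\C^{d+1}$ of rank $n+1$. The expression
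\[
B(X,Y)=XYF \bmod E
\]
is tensorial and symmetric, because $YF$ and $[X,Y]F$ are sections of $E$. A vector field $X$ maps sections of $E$ to sections of $E$ exactly when $B(X,\cdot)=0$.

Since $B(\cdot,\Zbar)=0$, every $(0,1)$-field preserves the sections of $E$. By \eqref{e:flat} and the hypothesis, $ZZF=(\nabla_ZZ)F$ is a section of $E$. So $B$ vanishes on pairs of $(1,0)$-vectors, and hence on all pairs of horizontal vectors. For $V=[Z,\Zbar]$ we have $VF=-\Zbar ZF$, and therefore
\[
ZVF+VZF=-\Zbar(ZZF).
\]
The right side is a section of $E$, so $B(Z,V)=0$. As $V\equiv-i|Z|^2T$ modulo horizontal vectors, $B(Z,T)=0$.

Thus all horizontal fields preserve the sections of $E$. So do their brackets, and hence all vector fields. It follows that $E$ is a constant subspace, and that $F(M)\subset F(p)+E$ for any $p\in M$. This affine subspace meets the open ball because $E$ is not orthogonal to $F(p)$.
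\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:linear}]
By Propositions~\ref{p:umbilic} and~\ref{p:affine}, $F(M)$ lies in an affine subspace $\Pi$ of dimension $n+1$ that meets the ball. The automorphisms of the ball act transitively on it. They are linear fractional, so they restrict to CR automorphisms of the sphere and carry affine slices of the closed ball to affine slices \cite[Sections~2.2 and~2.4]{Rudin}. Moving a point of $\Pi$ to the origin and applying a unitary map, we obtain $\phi$ with $\phi(\Pi\cap\Sph^{2d+1})=\Sph^{2n+1}\times\{0\}$. Then $\phi\circ F=(f,0)$, where $f$ is a CR immersion between manifolds of equal dimension, hence a local CR diffeomorphism.
\end{proof}

If $M=\Sph^{2n+1}$, then $f$ is a covering of a simply connected manifold, and so it is a CR automorphism.

\section{An example}\label{s:example}

\begin{example}
Let $F\colon\Sph^3\to\Sph^{2d+1}$ be given by homogeneous holomorphic polynomials of degree $m\geq1$. The Reeb flow of a sphere is multiplication by $e^{it}$, so $F_*T=m\widetilde T$ and $F^*\Theta=m\Theta$. Take $Z=c\,(\bar w\partial_z-\bar z\partial_w)$ with a constant $c\neq0$. Then $|Z|^2=|c|^2$ and $[Z,\Zbar]=-i|c|^2T$. By \eqref{e:torsion}, $\kappa$ vanishes both in the source and along the image, so only the last term of \eqref{e:S} survives. Proposition~\ref{p:main} gives $\ahlfors(F)(X,X)=(m-1)|c|^2$, that is,
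\[
\ahlfors(F)=\tfrac{m-1}{2}\,L_\Theta .
\]
For $m=1,2,3$ the traces are $0,\frac12,1$, in agreement with entries 1, 3 and 5 of \cite[Table~1]{LS}.
\end{example}

\end{document}
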